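\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\dist{{\rm dist}}
\def\R{\mathbb{R}}
\def\H{{\mathcal H}}
\def\V{{\mathcal V}}
\def\LL{{\mathcal L}}
\def\Sol{{\mathcal S}}
\def\K{{\mathcal K}}
\def\A{{\mathfrak A}}
\def\la{\langle}
\def\ra{\rangle}
\def\ddt{\frac{\d}{\d t}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Regular attractors without growth restrictions]
{On the regularity of global attractors\\ without growth restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the strongly damped wave equation
$$u_{tt}-\Delta u_t-\Delta u+\varphi(u)=f$$
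in a bounded domain of any dimension, assuming only that $\varphi$ is continuous
and dissipative. Neither a growth bound nor a condition on $\varphi'$ is imposed.
We prove that bounded data give bounded solutions, that all weak solutions of
finite energy satisfy the energy equality, and that the attractor has the optimal
regularity. We also establish exponential attraction by a regular ball, and
show by an example that its strongest form needs some further assumption.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The longterm behavior of a dissipative evolution equation is described by its
{\it global attractor}, the set of states lying on bounded solutions defined for
all times. In parabolic problems the attractor is smooth because every solution
becomes smooth. In problems of wave type, solutions keep the roughness of their
data, and regularity can only appear in the limit. A quantitative form of this
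phenomenon is the estimate
\begin{equation}
\label{EAP}
\dist_\H(S(t)x,B_\V(\varrho))\leq J\big(\|x\|_\H\big)\e^{-\omega t},
\end{equation}
where $S(t)$ is the solution semigroup on the phase space $\H$,
$B_\V(\varrho)$ is the closed ball of radius $\varrho$ in a more regular space
$\V$, $J$ is increasing and $\omega>0$.

Conti and Pata \cite[Theorem 3.2]{CP} gave a criterion for \eqref{EAP} on an
absorbing set: it suffices to split the semigroup into a part that contracts in
$\H$ and a part that obeys an affine bound in $\V$. They applied it to the problem
\begin{equation}
\label{SDWE}
\begin{cases}
u_{tt}-\Delta u_t-\Delta u+\varphi(u)=f,\\
u_{|\partial\Omega}=0,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^n$ with $n=3$. Their assumptions are
\begin{equation}
\label{DISS}
\liminf_{|s|\to\infty}\frac{\varphi(s)}{s}>-\lambda_1,
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$, and the critical
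growth condition
\begin{equation}
\label{GROW}
|\varphi(s)-\varphi(s')|\leq c|s-s'|(1+|s|^4+|s'|^4).
\end{equation}
The outcome \cite[Theorems 4.3 and 4.4]{CP} is that the attractor found in
\cite{CC,PS} is bounded in $H^2\times H^1$, and that \eqref{EAP} holds with this
space (see also \cite{PZ,YS}).

The regularity results known to us beyond the critical growth rely on a lower
bound for $\varphi'$. Webb \cite{WEB} constructed strong solutions for $n\leq3$
when $\varphi'\geq-c$. Kalantarov and Zelik \cite{KZ} developed a complete theory
in the energy space for $n=3$, including exponential attraction by a regular ball,
under the assumption
\begin{equation}
\label{TWO}
a|s|^{p-1}-c\leq\varphi'(s)\leq c(1+|s|^{p-1}),\qquad a>0,
\end{equation}
with arbitrary $p>1$ (see also \cite{KZ2}). Chueshov \cite{CHU} treated higher
dimensions under \eqref{TWO}, with $p<\frac{n+4}{n-4}$ if $n>4$. For $n=2$,
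Khanmamedov \cite{KHA} needs no bound on $\varphi'$, but a growth of order
$\exp|s|^\gamma$ with $\gamma<2$, which is subcritical in the plane.

Our purpose is to show that the regularity of the attractor follows from
\eqref{DISS} {\it alone}, in every dimension. The nonlinearity may grow and
oscillate as fast as one wishes, and need only be continuous. We also prove
\eqref{EAP}, with $J$ depending on the size of the data in the following ways
(see Section~3).

\smallskip
\noindent
$\diamond$ For bounded data, \eqref{EAP} holds under \eqref{DISS} alone.

\smallskip
\noindent
$\diamond$ For all data of finite energy, it holds under a mild condition on the
primitive of $\varphi$, implied by each of \eqref{GROW}, \eqref{TWO} and
$\varphi'\geq-c$.

\smallskip
\noindent
$\diamond$ If $n\leq3$, it holds for all data of finite energy under \eqref{DISS}
alone, provided that the velocity is measured in $H^{-1}$, or in $L^2$ in the
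mean square over time.

\smallskip
The criterion of \cite{CP} cannot be used in this generality. Solutions need not
be unique and, as we show in Section~6, the energy may have no absorbing level. We
keep the strategy of splitting the solution, but our rough part decays only at
those times when the regular part is small enough.

The main new ingredient is best seen on the model $Au_t+\varphi(u)=0$, with
$A=-\Delta$ and $\Phi(s)=\int_0^s\varphi\geq0$. Multiplying by $u_t$,
without integrating in space, gives
$$\partial_t\Phi(u)+\tfrac12A(u_t^2)+|\nabla u_t|^2=0.$$
Since $A^{-1}$ preserves positivity, it follows that
$$\int_0^\infty u_t(x,t)^2\,\d t\leq 2\big[A^{-1}\Phi(u(0))\big](x),\quad\forall x\in\Omega.$$
This pointwise bound involves neither $\varphi'$ nor the dimension.

\begin{remark}
Several of our tools are borrowed. Weighting by a fundamental solution is
classical for elliptic systems \cite{WID}. The reduction to a heat equation for
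$u_t+u$ is used in \cite{KHA}. The splitting of $\varphi$ follows
\cite{ACH,PS,CP}, and the idea of proving regularity first near $t=-\infty$ goes
back to \cite{BV,ZEL}. The passage to the limit in the nonlinearity is due to
Strauss \cite{STR}, and the multiplier $A^{-1}v_t$ comes from \cite{KZ}. The cutoff
in Lemma~\ref{ID} is inspired by renormalized solutions \cite{BM}, but it acts on
a norm of the whole time history at each point.
\end{remark}

\section{A Basic Inequality}

\noindent
Throughout the paper, $\Omega\subset\R^n$ is a smooth bounded domain, $n\geq1$, and
$$2\leq q<\infty,\qquad q>n/2.$$

\subsection*{Notation}
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and the norm of
$L^2=L^2(\Omega)$, $A$ for the Dirichlet operator $-\Delta$, and
$\|u\|_{\pm1}=\|A^{\pm1/2}u\|$. The letter $c$ denotes positive constants
independent of the solution. For a fixed $\lambda\in[0,\lambda_1)$, we put
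$$\LL v=v_{tt}+Av_t+Av-\lambda v.$$

\medskip
In this section, $g$ is any continuous function with $sg(s)\geq0$, and
$G(s)=\int_0^sg\geq0$. On an interval $I$ with no largest point, we consider
$u=v+z$, where
$$v\in H^1(I;H_0^1),\quad v_t\in L^\infty_{\rm loc}(I;L^2),\quad
z,z_t\in L^\infty(I\times\Omega),\quad g(u)\in L^1_{\rm loc}(I;L^1),$$
and, in the sense of distributions,
\begin{equation}
\label{EQV}
\LL v+g(u)=h\in L^2(I\times\Omega).
\end{equation}
In particular, $v_t$ is weakly continuous in $L^2$. We set $w=v_t+v$. The product
$g(u)v_t$ is not known to be integrable, yet the usual multiplications are
legitimate.

\begin{lemma}
\label{ID}
Let $\theta\in[0,1]$, $y=v_t+\theta v$ and $\tilde h=h+\theta v_t+\lambda v$, and let
$\psi\in C^1(\overline\Omega)$ be nonnegative. If $s<t$ belong to $I$ and
$G(u(s))\in L^1$, then
\begin{multline}
\label{IDE}
\int_\Omega\psi\big[\tfrac12y^2+G(u)\big]\Big|_s^t
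+\int_s^t\!\!\int_\Omega\nabla w\cdot\nabla(\psi y)\\
+\int_s^t\!\!\int_\Omega\psi g(u)(\theta u-z_t-\theta z)
=\int_s^t\!\!\int_\Omega\psi\tilde hy,
\end{multline}
all the terms being finite.

Suppose instead that $I=(-\infty,t_0)$, that $g(u)u\in L^1(I\times\Omega)$, and that
$g=0$ on $[-M,M]$ for some $M\geq1+\sup|z|$. Then \eqref{IDE} holds with
$s=-\infty$, and with no contribution from $s$ in the first term.
\end{lemma}

\begin{proof}
Define
$$m(x)^2=\int_I(v^2+v_t^2)\,\d\tau,\qquad
\mu(x)^2=\int_I(|\nabla v|^2+|\nabla v_t|^2)\,\d\tau.$$
Then $\mu\in L^2$. As $m$ is the norm of an element of $H_0^1(\Omega;H^1(I))$, we
have $m\in H_0^1$ and $|\nabla m|\leq\mu$. For $k\geq1$, the cutoff
$$\chi=\min\{1,(2-m/k)^+\}$$
does not depend on time, increases to $1$ a.e.\ as $k\to\infty$, and satisfies
$$|\nabla\chi|\leq k^{-1}\mu\,{\bf 1}_{\{k<m<2k\}}.$$
Since $H^1(I)\subset L^\infty(I)$, the functions $u$, $g(u)$ and $G(u)$ are bounded
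on $I\times\{m<2k\}$.

Equation \eqref{EQV} reads $y_t+Aw+g(u)=\tilde h$. Taking the averages
$y^\delta(\tau)=\delta^{-1}\int_\tau^{\tau+\delta}y$ for small $\delta>0$, we get,
for a.e.\ $\tau\in(s,t)$,
$$y^\delta_t+Aw^\delta+g(u)^\delta=\tilde h^\delta\quad\text{in }H^{-1}+L^1.$$
This can be tested with any function in $H_0^1\cap L^\infty$. Since
$|y^\delta|\leq2\delta^{-1/2}m$, one such function is $\chi\psi y^\delta$, and so
\begin{multline}
\label{STEK}
\frac12\int_\Omega\chi\psi(y^\delta)^2\Big|_s^t
+\int_s^t\!\!\int_\Omega\chi\big[\nabla w^\delta\cdot\nabla(\psi y^\delta)
+\psi(g(u)-\tilde h)^\delta y^\delta\big]\\
=-\int_s^t\!\!\int_\Omega\psi y^\delta\,\nabla w^\delta\cdot\nabla\chi.
\end{multline}
By the Cauchy--Schwarz inequality in time, at fixed $x$, the modulus of the
right-hand side is at most
$$2\|\psi\|_{L^\infty}\int_\Omega m\mu|\nabla\chi|
\leq4\|\psi\|_{L^\infty}\int_{\{m>k\}}\mu^2=:\eps_k.$$
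Note that $\eps_k\to0$, and that $\eps_k$ is independent of $\delta$, $s$ and $t$.

We now repeat the computation for $y^\delta-y^{\delta'}$, with $\psi=1$, on the
subintervals of $[s,t]$. The right-hand side is then bounded by
$c\|\mu\|\|\nabla(w^\delta-w^{\delta'})\|_{L^2((s,t)\times\Omega)}$. Recalling that
$\chi g(u)$ is bounded, we see that all the space-time integrals tend to zero as
$\delta,\delta'\to0$, uniformly with respect to the subinterval. Hence
$\chi^{1/2}y^\delta$ is a Cauchy family in $C([s,t];L^2)$. By weak continuity, its
limit is $\chi^{1/2}y$ at every time.

We can therefore let $\delta\to0$ in \eqref{STEK}. For a.e.\ $x$,
$$g(u)y=\partial_tG(u)+g(u)(\theta u-z_t-\theta z).$$
Thus \eqref{IDE} holds with the factor $\chi$ in every integrand, up to an error
not exceeding $\eps_k$. It remains to let $k\to\infty$, using monotone convergence
for $G(u)$ and $g(u)u$, and dominated convergence for the other terms.

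For the second assertion, choose $s_j\to-\infty$ with
$\|v(s_j)\|+\|v_t(s_j)\|\to0$. Since $G(u)=0$ where $|v|\leq1$, for fixed $k$ we
have $\int_\Omega\chi G(u(s_j))\to0$. Moreover, $|g(u)|\leq g(u)u$ is integrable on
$I\times\Omega$. We let $j\to\infty$ first, and then $k\to\infty$.
\end{proof}

Taking $\psi=1$, we find that
$$\Lambda_\theta=\tfrac12\|v_t\|^2+\theta\la v_t,v\ra+\tfrac{1+\theta}2\|v\|_1^2
-\tfrac\lambda2\|v\|^2+\int_\Omega G(u)$$
is locally absolutely continuous from any time at which it is finite, with
\begin{multline}
\label{LAM}
\ddt\Lambda_\theta+\|v_t\|_1^2-\theta\|v_t\|^2+\theta\big(\|v\|_1^2-\lambda\|v\|^2\big)\\
+\int_\Omega g(u)(\theta u-z_t-\theta z)=\la h,v_t+\theta v\ra.
\end{multline}
In the second situation of the lemma, \eqref{LAM} can be integrated from $-\infty$
with $\Lambda_\theta(-\infty)=0$. Subtracting the cases $\theta=1$ and $\theta=0$
gives
\begin{equation}
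\label{VIR}
\ddt\big[\la v_t,v\ra+\tfrac12\|v\|_1^2\big]-\|v_t\|^2+\|v\|_1^2-\lambda\|v\|^2
+\int_\Omega g(u)v=\la h,v\ra.
\end{equation}

The next inequality is the core of the paper.

\begin{lemma}
\label{KEY}
Let $h=0$ and $\kappa=\|[g(u)(z_t+z-u)]^+\|_{L^\infty(\Omega)}$. For $s<t$ in $I$,
\begin{multline*}
\|v(t)\|_{L^\infty}^2+\Big\|\int_s^tw^2\,\d\tau\Big\|_{L^\infty}
\leq c\Big[\|v(s)\|_{L^\infty}^2+\|v_t(s)\|_{L^{2q}}^2+\|G(u(s))\|_{L^\infty}\Big]\\
+c\int_s^t\big(\|w\|^2+\kappa\big)\,\d\tau,
\end{multline*}
where $c$ does not depend on $g$, $s$ or $t$.
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. From $(v^2)_t+v^2\leq w^2$ we
get, for a.e.\ $x$,
\begin{equation}
\label{ODE}
v(t)^2+\int_s^tv^2\leq v(s)^2+\int_s^tw^2.
\end{equation}
Apply \eqref{IDE} with $\theta=1$ and $\psi\in C^\infty(\R^n)$, $\psi\geq0$. Since
$w\in H_0^1$,
$$\int_\Omega\nabla w\cdot\nabla(\psi w)\geq-\frac12\int_\Omega w^2\Delta\psi.$$
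Besides, $\tilde hw\leq a(w^2+v^2)$ with $a=1+|\lambda-1|$. Using \eqref{ODE}, we
obtain
$$\frac12\int_s^t\!\!\int_\Omega(-\Delta\psi-4a\psi)w^2
\leq\int_\Omega\psi\big[\tfrac12w^2+av^2+G(u)\big](s)+\|\psi\|_{L^1}\int_s^t\kappa.$$
Let $j\in C_c^\infty(\Omega)$ be nonnegative with unit integral, let $P_\tau$ be the
heat kernel of $\R^n$, and choose
$$\psi=\int_0^1\e^{4a\tau}P_\tau*j\,\d\tau.$$
Then
$$-\Delta\psi-4a\psi=j-\e^{4a}P_1*j\geq j-\e^{4a}.$$
Furthermore, $\|\psi\|_{L^1}\leq\e^{4a}$ and, with $q'$ the conjugate exponent of $q$,
$$\|\psi\|_{L^{q'}}\leq c\int_0^1\tau^{-n/(2q)}\,\d\tau\leq c.$$
Hence $\int_\Omega j\int_s^tw^2$ is bounded by the right-hand side of the statement.
Taking the supremum over $j$ and using \eqref{ODE} again completes the proof.
\end{proof}

\section{The Main Theorems}

\noindent
From now on, $f\in L^q$ and $\varphi\in C(\R)$ satisfies \eqref{DISS}. We set
$$\H=H_0^1\times L^2,\qquad\V=(W^{2,q}\cap H_0^1)\times(H_0^1\cap L^\infty).$$
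The space $\V$ embeds in $H^2\times H^1$ and in $L^\infty\times L^\infty$, and
compactly in $\H$. With $\Phi(s)=\int_0^s\varphi$, the {\it energy} of
$\xi=(u_0,u_1)\in\H$ is
$$E(\xi)=\tfrac12\|u_0\|_1^2+\tfrac12\|u_1\|^2+\int_\Omega\Phi(u_0)-\la f,u_0\ra
\in(-\infty,\infty].$$

\begin{definition}
A {\it weak solution} on $I=[0,\infty)$ or $I=\R$ is a function
$$u\in H^1_{\rm loc}(I;H_0^1),\quad\text{with}\quad
u_t\in L^\infty_{\rm loc}(I;L^2),\quad\varphi(u)\in L^1_{\rm loc}(I;L^1),$$
solving \eqref{SDWE} in distributions. Its trajectory $\xi=(u,u_t)$ is weakly
continuous in $\H$. We denote by $\Sol(R)$ the set of weak solutions on
$[0,\infty)$ with $E(\xi(0))\leq R$, and by $\K(R)$ the set of those on $\R$ with
$\sup_tE(\xi(t))\leq R$. The {\it attractor} is
$$\A=\{\xi(0):u\in\K(R)\text{ for some }R\}.$$
\end{definition}

Below, $J$ denotes an increasing function of $R$.

\begin{theorem}
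\label{WP}
Every datum of finite energy gives rise to a weak solution on $[0,\infty)$.
Every $u\in\Sol(R)\cup\K(R)$ satisfies
\begin{equation}
\label{EE}
E(\xi(t))+\int_s^t\|u_t\|_1^2\,\d\tau=E(\xi(s)),\quad\forall t\geq s.
\end{equation}
If $u\in\Sol(R)$ and
\begin{equation}
\label{BDD}
\|u(0)\|_{L^\infty}+\|u_t(0)\|_{L^{2q}}\leq R,
\end{equation}
then $u\in C([0,\infty);L^\infty)$ and $\sup_{t\geq0}\|u(t)\|_{L^\infty}\leq J(R)$.
If in addition $\varphi$ is locally Lipschitz, no other weak solution has the same
data.
\end{theorem}

\begin{theorem}
\label{REG}
The set $\A$ is nonempty, compact in $\H$ and bounded in $\V$. If $u_k\in\Sol(R)$
and $t_k\to\infty$, a subsequence of $\xi_k(t_k)$ converges weakly in $\H$ to a
point of $\A$.
\end{theorem}

One part of the last theorem involves the following condition: for some $p>2$ such
that $H_0^1\subset L^p$,
\begin{equation}
\label{AR}
\Phi(s)\leq c\big(1+|s|^p+|s\varphi(s)|\big),\quad\forall s\in\R.
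\end{equation}

\begin{theorem}
\label{EXP}
There exist $\varrho,\omega>0$ and $J$ such that the following holds for every
$R\geq0$, $u\in\Sol(R)$ and $t\geq0$.
\begin{itemize}
\item[(i)] If either \eqref{BDD} or \eqref{AR} is satisfied, then
\begin{equation}
\label{STRONG}
\dist_\H(\xi(t),B_\V(\varrho))^2+\int_{\{|u(t)|>\varrho\}}|\Phi(u(t))|
\leq J(R)\e^{-\omega t}.
\end{equation}
\item[(ii)] If $n\leq3$, then, with no further assumption,
$$\dist_{H_0^1\times H^{-1}}(\xi(t),B_\V(\varrho))^2
+\int_t^\infty\dist_\H(\xi(\tau),B_\V(\varrho))^2\,\d\tau\leq J(R)\e^{-\omega t}.$$
\end{itemize}
\end{theorem}

Since $B_\V(\varrho)$ is precompact in $\H$, the attraction by $\A$ in
Theorem~\ref{REG} takes place in the norm of $\H$ in case (i), and in the norm of
$H_0^1\times H^{-1}$ in case (ii).

\begin{remark}
For $n=3$ and $q=2$, condition \eqref{GROW} implies \eqref{AR} with $p=6$, and
bounded subsets of $\H$ have bounded energy. We thus recover
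\cite[Theorems 4.3 and 4.4]{CP}. Since
$s\varphi(s)-\Phi(s)=\int_0^s\tau\varphi'(\tau)\,\d\tau$, condition \eqref{AR} also
holds whenever $\varphi'\geq-c$, and in particular under \eqref{TWO}, with no
restriction on the exponent. Further examples, in any dimension, are
$$\varphi(s)=s^7(2+\sin s),\qquad\varphi(s)=s\e^{s^2}\big(2+\sin\e^{s^2}\big).$$
The regularity $W^{2,q}$ is the best possible for a general $f\in L^q$, as the
equilibria show.
\end{remark}

\section{The Decomposition}

\noindent
By \eqref{DISS}, we can fix $\lambda\in[0,\lambda_1)$ and $\sigma\geq2$ such that
$s(\varphi(s)+\lambda s)\geq0$ for $|s|\geq\sigma$. Given a {\it level}
$M\geq\sigma$, put
$$g(s)=\min\{1,(|s|-M)^+\}(\varphi(s)+\lambda s),\qquad b(s)=\varphi(s)+\lambda s-g(s).$$
Then $sg(s)\geq0$, $g$ vanishes on $[-M,M]$, and $b$ is continuous with compact
support. The function $\Phi(s)-G(s)+\frac\lambda2s^2$ is bounded, and \eqref{SDWE}
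becomes
$$\LL u+g(u)=f-b(u).$$
In what follows, $c$ may depend on $M$, and $C_R$ on both $M$ and $R$.

Apply Lemma~\ref{ID} on bounded intervals, with $z=0$ and $h=f-b(u)$. Identity
\eqref{LAM} with $\theta=0$ is then the energy equality \eqref{EE}. Together with
\eqref{VIR}, it gives, for $u\in\Sol(R)\cup\K(R)$ and $t\in I$,
\begin{equation}
\label{APR}
\|\xi(t)\|_\H^2+\int_\Omega G(u(t))+\int_t^{t+1}\!\!\int_\Omega g(u)u
+\int_I\|u_t\|_1^2\leq C_R.
\end{equation}

\begin{lemma}
\label{LIN}
For $F\in L^\infty(\R;L^q)$, the equation $\LL z=F$ has a unique solution such that
$\zeta=(z,z_t)$ is bounded on $\R$ in $\H$. For some $\alpha>0$,
$$\|\zeta(t)\|_\V+\|\zeta(t)\|_{C^\alpha\times C^\alpha}\leq c\|F\|_{L^\infty(\R;L^q)},
\quad\forall t\in\R.$$
If $F_k$ is bounded in $L^\infty(\R;L^q)$ and $F_k\to F$ in
$L^2_{\rm loc}(\R;L^2)$, then $\zeta_k(0)\to\zeta(0)$ in $L^\infty\times L^\infty$.
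\end{lemma}

\begin{proof}
Since $\lambda<\lambda_1$, the semigroup $L(t)$ generated on $\H$ by $\LL z=0$ is
exponentially stable (use \eqref{LAM} with $g=0$ and $\theta$ small). The unique
bounded solution is therefore
$$\zeta(t)=\int_{-\infty}^tL(t-s)(0,F(s))\,\d s,$$
and $\zeta_k(0)\to\zeta(0)$ in $\H$. The functions $y=z_t+z$ and $Y=z_t+Az$ satisfy
$$y_t+Ay=Y_t+Y=F+z_t+\lambda z.$$
Suppose that $y$ is bounded in $L^r$, with $2\leq r\leq q$. Then so are
$z=\int_0^\infty\e^{-\tau}y(\cdot-\tau)\,\d\tau$, $z_t$ and the right-hand side above.
By the standard smoothing estimates for the Dirichlet heat semigroup, $y$ is
bounded in $H_0^1$ and in $W^{s,r}$ for all $s<2$. Starting from $r=2$ and using the
Sobolev embeddings, we reach $r=q$ in finitely many steps. As $q>n/2$, it follows
that $y$, $z$ and $z_t$ are bounded in $H_0^1\cap C^\alpha(\overline\Omega)$. The
equation for $Y$ then bounds $Az$ in $L^q$. Finally, the H\"older bound turns
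convergence in $\H$ into uniform convergence.
\end{proof}

Let $u\in\Sol(R)\cup\K(R)$ be defined on $I$, and let $z$ be given by
Lemma~\ref{LIN} with $F=(f-b(u)){\bf 1}_I$. We write
$$u=v+z,\qquad\xi=\eta+\zeta=(v,v_t)+(z,z_t).$$
Then $\LL v+g(u)=0$ on $I$, and
\begin{equation}
\label{ZB}
\sup_t\|\zeta(t)\|_\V\leq\varrho_M,
\end{equation}
where $\varrho_M$ is independent of $u$ and $R$. If $u\in\Sol(R)$, then $\zeta(0)=0$.
By exponential stability,
\begin{equation}
\label{COINC}
u\in\K(R),\quad|u|\leq M\text{ on }(-\infty,t]
\quad\Rightarrow\quad\xi=\zeta\text{ on }(-\infty,t].
\end{equation}

\begin{lemma}
\label{COMP}
Let $u_k$ be elements of $\K(R)$, or translates $\tilde u_k(t_k+\cdot)$ with
$\tilde u_k\in\Sol(R)$ and $t_k\to\infty$. There is $u\in\K(R)$ such that, along a
subsequence, $u_k\rightharpoonup u$ in $H^1_{\rm loc}(\R;H_0^1)$,
$\xi_k(t)\rightharpoonup\xi(t)$ in $\H$ for every $t$, and
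$\zeta_k(0)\to\zeta(0)$ in $L^\infty\times L^\infty$.
\end{lemma}

\begin{proof}
By \eqref{APR}, a subsequence converges to some $u$ weakly in
$H^1_{\rm loc}(\R;H_0^1)$, strongly in $C_{\rm loc}(\R;L^2)$, and a.e. For every $K>0$,
$$|g(u_k)|\leq\max_{[-K,K]}|g|+K^{-1}g(u_k)u_k.$$
Hence $g(u_k)$ is uniformly integrable on bounded time intervals, and converges to
$g(u)$ in $L^1_{\rm loc}(\R;L^1)$ by the Vitali theorem. So $u$ is a weak solution. By
the equation, $\la\partial_tu_k,\phi\ra$ is equicontinuous for each
$\phi\in C_c^\infty(\Omega)$, which gives $\xi_k(t)\rightharpoonup\xi(t)$. Weak lower
semicontinuity and the Fatou lemma yield $E(\xi(t))\leq R$. The last claim follows
from Lemma~\ref{LIN}.
\end{proof}

We turn to the rough part. Set $\eps=\min\{1,\lambda_1/2\}$ and
$$N(\zeta)=\|z\|_{L^\infty}+\eps^{-1}\|z_t\|_{L^\infty}.$$
We call $t\in I$ {\it safe} if $N(\zeta(t))\leq M/2$, and we denote by $U$ the set of
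the remaining times. At a safe time,
\begin{equation}
\label{SIGN}
|u|>M\quad\Rightarrow\quad uv>0\quad\text{and}\quad|v|\geq|u|/2\geq1.
\end{equation}
The functional $\Lambda=\Lambda_\eps$ is equivalent to
$\|\eta\|_\H^2+\int_\Omega G(u)$, so that $0\leq\Lambda\leq C_R$. Let
$$D=\|v\|_1^2+\|v_t\|_1^2+\int_\Omega g(u)u.$$

\begin{lemma}
\label{COND}
There is $\nu>0$ such that, with $\kappa$ as in Lemma~\ref{KEY},
$$\ddt\Lambda+\nu D\leq c{\bf 1}_U,\qquad\kappa\leq c{\bf 1}_U.$$
\end{lemma}

\begin{proof}
Both $g(u)(\frac\eps2u-z_t-\eps z)$ and $g(u)(u-z_t-z)$ are nonnegative where
$|u|\geq2N(\zeta)$, and vanish where $|u|\leq M$. Thus they are nonnegative at safe
times and, by \eqref{ZB}, bounded below by $-c$ at all times. The conclusion follows
from \eqref{LAM} with $\theta=\eps$.
\end{proof}

Estimate \eqref{ZB} does not make any time safe, since $\varrho_M$ may be much larger
than $M$. Here we use the dissipation integral.

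\begin{lemma}
\label{SAFE}
There is a level $M_0$ at which $U$ has measure at most $C_R$ for every
$u\in\Sol(R)\cup\K(R)$. If $u\in\K(R)$, then $U$ is also bounded below.
\end{lemma}

\begin{proof}
We first bound the stationary weak solutions $u_*$. With $g$ and $b$ taken at level
$\sigma$, let
$$\bar u=(A-\lambda)^{-1}\big(|f|+\sup|b|\big),$$
a nonnegative function in $W^{2,q}\subset L^\infty$. Put $y=(u_*-\bar u)^+$, and note
that $g(u_*)\geq0$ where $y>0$. Testing the equation for $u_*-\bar u$ with
$\min\{y,k\}$ and letting $k\to\infty$, we find $\|y\|_1^2\leq\lambda\|y\|^2$. Hence
$y=0$. The same applies to $-u_*$, so $|u_*|\leq\bar u$. We choose
$$M_0=\sigma+2\|\bar u\|_{L^\infty}.$$

We claim that there is $T=T(R)$ such that $t$ is safe whenever
\begin{equation}
\label{QUIET}
[t-T,t]\subset I\quad\text{and}\quad\int_{t-T}^t\|u_t\|_1^2\leq1/T.
\end{equation}
Otherwise, for each $T=k$ we find a counterexample $u_k$, which we translate so that
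the unsafe time is $0$. The limit $u$ given by Lemma~\ref{COMP} is equal to some $u_*$
on $(-\infty,0]$. By \eqref{COINC},
$$N(\zeta_k(0))\to N(\zeta(0))=\|u_*\|_{L^\infty}<M_0/2,$$
a contradiction. By \eqref{APR} and the Fubini theorem, the set where \eqref{QUIET}
fails has measure at most $T+T^2C_R$. If $I=\R$, this set is bounded below, because
$\int_\R\|u_t\|_1^2<\infty$.
\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{WP}]
Equality \eqref{EE} was obtained in Section~4. For existence, replace $g$ by
$g_k=\max\{-k,\min\{g,k\}\}$. Since $b+g_k$ is bounded and continuous, the Galerkin
method gives a weak solution $u_k$ of the truncated problem with the prescribed data.
The primitives satisfy $0\leq G_k\leq G$, so \eqref{APR} holds for $u_k$, $g_k$ and
$G_k$ uniformly in $k$. As $|g_k|\leq|g|$ and $g_k\to g$ locally uniformly, we pass to
the limit as in Lemma~\ref{COMP}.

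Now assume \eqref{BDD}, and decompose $u$ at level $M_0$. Lemmas~\ref{COND} and
\ref{SAFE} give
\begin{equation}
\label{INT}
\int_I\big(\|w\|^2+\kappa\big)\leq c\int_I\big(D+\kappa\big)\leq C_R.
\end{equation}
Since $\eta(0)=\xi(0)$, Lemma~\ref{KEY} with $s=0$ bounds both $v$ and
$\int_0^\infty w^2$ in $L^\infty$ by $C_R$. In view of \eqref{ZB} and $v_t=w-v$, the
solution $u$ is bounded, and H\"older continuous in time with values in $L^\infty$.
This applies to all the weak solutions with the given data. If $\varphi$ is locally
Lipschitz, they therefore solve one and the same equation with a globally Lipschitz
nonlinearity, and coincide by the Gronwall lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{REG}]
Let $u\in\K(R)$, decomposed at level $M_0$. By Lemma~\ref{SAFE}, there is $t_0$ such
that all the times $t<t_0$ are safe. Since $\Lambda$ is bounded, Lemma~\ref{COND}
gives $\int_{-\infty}^{t_0}D<\infty$. Moreover, $|z|\leq M_0/2\leq M_0-1$ on
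$(-\infty,t_0)$. The second part of Lemma~\ref{ID} thus applies on this interval, and
$$\Lambda(t)+\nu\int_{-\infty}^tD\leq0,\quad\forall t<t_0.$$
Hence $\eta=0$ and $G(u)=0$ for $t<t_0$.

For such times $\xi(t)\in B_\V(\varrho_{M_0})$, and on this ball the energy is bounded
by some constant $R_0$. By \eqref{EE}, $u\in\K(R_0)$. Consequently, \eqref{INT} holds
with $I=\R$ and a constant independent of $u$ and $R$. Applying Lemma~\ref{KEY} with
$s<t_0$ and using \eqref{ZB}, we obtain
$$|u|\leq K_0\quad\text{on }\R\times\Omega,$$
where $K_0$ is independent of $u$ and $R$. Finally, we decompose $u$ at level
$M=\max\{\sigma,K_0\}$. Then $\xi=\zeta$ by \eqref{COINC}, so
$\A\subset B_\V(\varrho_M)$.

Lemma~\ref{COMP} gives the weak attraction, and shows that $\A$ is nonempty. Applied in
$\K(R_0)$, it shows that $\A$ is closed in $\H$. Being bounded in $\V$, the set $\A$ is
compact in $\H$.
\end{proof}

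\begin{proof}[Proof of Theorem \ref{EXP}]
By Theorem~\ref{REG}, we can fix a level $M>2\sup_{\A}N$. We take
$\varrho=\max\{M,\varrho_M\}$.

Let $u_k\in\Sol(R)$ and $t_k\to\infty$. By Lemma~\ref{COMP} and \eqref{COINC}, along a
subsequence $\xi_k(t_k)$ converges weakly, and $\zeta_k(t_k)$ uniformly, to the same
point of $\A$. Hence $t_k$ is eventually safe, and $\eta_k(t_k)\rightharpoonup0$. For
$n\leq3$, the operator $A^{-1}:L^2\to L^\infty$ is compact. It follows that there is
$t_R$ such that, for all $u\in\Sol(R)$ and $t\geq t_R$, the time $t$ is safe and
\begin{equation}
\label{SMALL}
\|A^{-1}v_t(t)\|_{L^\infty}\leq\tfrac12\quad\text{if }n\leq3.
\end{equation}
By \eqref{APR} and \eqref{ZB}, it suffices to prove the estimates for $t\geq t_R$.

\smallskip
\noindent
(i) Under \eqref{AR}, we have $G(s)\leq c(sg(s)+|s|^p)$ for $|s|\geq M$. Under
\eqref{BDD}, Theorem~\ref{WP} gives $G(u)\leq C_R$, and we choose any $p>2$ with
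$H_0^1\subset L^p$. Since $G(u)=0$ where $|u|\leq M$, in both cases \eqref{SIGN} yields
$$\int_\Omega G(u)\leq c\int_\Omega g(u)u+C_R\|v\|_1^p.$$
Therefore $\Lambda\leq(c+C_R\Lambda^\gamma)D$, with $\gamma=(p-2)/2>0$. By
Lemma~\ref{COND}, $\Lambda$ is nonincreasing and, as long as it is positive,
$$\ddt\big(c\ln\Lambda+C_R\gamma^{-1}\Lambda^\gamma\big)\leq-\nu.$$
This gives $\Lambda(t)\leq J(R)\e^{-\omega t}$, where $\omega=\nu/c$ does not depend on
$R$. To deduce \eqref{STRONG}, recall \eqref{ZB} and note that, by \eqref{SIGN},
$|\Phi(u)|\leq G(u)+cv^2$ where $|u|>\varrho$.

\smallskip
\noindent
(ii) Let $\Pi_k$ be the projection onto the first $k$ eigenfunctions of $A$. We
multiply $\LL v+g(u)=0$ by $\Pi_kA^{-1}v_t$, integrate in time, and let $k\to\infty$.
The limit is justified because $H^2\subset L^\infty$ and
$g(u)\in L^1_{\rm loc}(I;L^1)$. Adding one half of \eqref{VIR}, we obtain
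$$\ddt\Gamma+\tfrac12\|v_t\|^2+\tfrac12\big(\|v\|_1^2-\lambda\|v\|^2\big)
+\int_\Omega g(u)\big(\tfrac12v+A^{-1}v_t\big)=0,$$
where
$$\Gamma=\tfrac12\|v_t\|_{-1}^2+\tfrac12\big(\|v\|^2-\lambda\|v\|_{-1}^2\big)
+\tfrac12\la v_t,v\ra+\tfrac14\|v\|_1^2.$$
The integral is nonnegative by \eqref{SIGN} and \eqref{SMALL}. Moreover,
$$\tfrac16\|v_t\|_{-1}^2+\tfrac1{16}\|v\|_1^2\leq\Gamma\leq c\|\eta\|_\H^2.$$
Hence $\ddt\Gamma+\omega\Gamma+\omega\|\eta\|_\H^2\leq0$ for some $\omega>0$ independent
of $R$. Thus $\Gamma(t)$ and $\int_t^\infty\|\eta\|_\H^2$ are bounded by
$J(R)\e^{-\omega t}$, and \eqref{ZB} concludes the proof.
\end{proof}

\section{A Counterexample}

\noindent
Estimate \eqref{STRONG} provides an absorbing level for the energy. We show that no
such level exists in general. Hence \eqref{STRONG} is false for the whole of $\Sol(R)$
under \eqref{DISS} alone, already for $n=3$. The reason is that a thin spike can store
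potential energy for a long time, if $\Phi$ is flat at its top and very large just
below its foot.

\begin{proposition}
Let $\Omega$ be the unit ball of $\R^3$ and $f=0$. There exist $c_*>0$ and
$\varphi\in C^\infty(\R)$, with $s\varphi(s)\geq0$, such that for all integers
$R,T\geq1$ some $u\in\Sol(c_*R)$ satisfies
$$\int_\Omega\Phi(u(T))\geq R.$$
\end{proposition}

\begin{proof}
In this proof, $c$ denotes absolute constants. We enumerate the pairs $(R,T)$ and
define $\varphi$ inductively, starting from $\varphi=0$ on $[-1,1]$. Suppose that
$\varphi$ is defined on $[-m,m]$ and vanishes near $\pm m$, and let $(R,T)$ be the next
pair. Put $K=2\e^T(2m+5)$, and take $r>0$ small, depending on $m$, $\Phi(\pm m)$, $R$
and $T$. We extend $\varphi$ to $[-1/r,1/r]$ by zero, except for a positive bump in
$(m,m+1)$ and a negative bump in $(-m-1,-m)$, chosen so that
$$\Phi(m+1)=Rr^{-3},\qquad\Phi(-m-1)=r^{-5}.$$
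The following step starts with $1/r$ in place of $m$. Outside $[-1/r,1/r]$, only the
sign of $\varphi$ will be used.

Let $\rho=|x|$ and $\ell=K^2r^2\leq r$. We take $u_t(0)=0$ and $u(0)=u_0$, where $u_0=K$
for $\rho\leq r$, $u_0=0$ for $\rho\geq r+\ell$, and $u_0$ is affine in $\rho$ on the
shell $\Sigma=\{r<\rho<r+\ell\}$. Then $\|u_0\|_1^2\leq16\pi$ and
$\int_\Omega\Phi(u_0)\leq cR$, so the energy is at most $c_*R$, with $c_*$ absolute. By
Theorem~\ref{WP}, the solution is unique, hence radial, and continuous in time with
values in $L^\infty$.

\smallskip
\noindent
{\it Two energy bounds.} For a radial function,
$$|u(\rho,t)-u(\rho',t)|\leq\|u(t)\|_1\,|1/\rho-1/\rho'|^{1/2}.$$
If $u(r+\ell,t)<-m-2$, then $u<-m-1$ on a shell of volume at least $r^4/(cR)$. This
gives $\int_\Omega\Phi(u)\geq1/(cRr)$, which is impossible for small $r$. Thus, at all
times,
\begin{equation}
\label{FOOT}
u(r+\ell,t)\geq-m-2,\qquad u(r,t)\leq c\sqrt{R/r}.
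\end{equation}

\smallskip
\noindent
{\it The slope.} The function $Y=u_t+Au$ solves $Y_t+Y=u_t-\varphi(u)$. Hence
$$A\big(u(t)-\e^{-t}u_0\big)=-u_t(t)+\int_0^t\e^{\tau-t}\big(u_t-\varphi(u)\big)\,\d\tau.$$
Integrating over the ball of radius $\rho$, and using $\|u_t\|\leq c\sqrt R$, we get
\begin{equation}
\label{SLOPE}
\Big|u_\rho(\rho,t)-\e^{-t}u_0'(\rho)
-\frac1{4\pi\rho^2}\int_0^t\e^{\tau-t}\!\int_{|x|<\rho}\varphi(u)\Big|\leq c\sqrt{R/\rho}.
\end{equation}

\smallskip
\noindent
{\it Continuation.} Let $t_*\leq T$ be the largest time such that, on $[0,t_*]$,
\begin{equation}
\label{BOOT}
m+1\leq u\leq1/r\quad\text{for }\rho\leq r,\qquad
Q(t):=\int_0^t\!\!\int_\Sigma\varphi(u)^+\leq\sqrt r.
\end{equation}
On this interval $\varphi(u)=0$ for $\rho\leq r$. Since $u_0'=-1/(Kr^2)$ on $\Sigma$,
estimate \eqref{SLOPE} gives
$$u_\rho\leq-\frac{\e^{-T}}{Kr^2}+r^{-3/2}+c\sqrt{R/r}\leq-\frac{\e^{-T}}{2Kr^2}
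\quad\text{on }\Sigma.$$
By \eqref{FOOT}, it follows that $u(r,t)\geq-m-2+K\e^{-T}/2=m+3$. For $\rho<r$,
\eqref{SLOPE} yields $|u(\rho,t)-u(r,t)|\leq c\sqrt{Rr}\leq1$. Using \eqref{FOOT} once
more,
$$m+2\leq u\leq1/(2r)\quad\text{for }\rho\leq r.$$
On $\Sigma$, the function $u$ is decreasing in $\rho$ and does not exceed $1/r$. Taking
$u$ as the variable of integration, we find
$$\int_\Sigma\varphi(u)^+\leq16\pi r^2\cdot2K\e^Tr^2\,\Phi(1/r)=32\pi K\e^TRr,$$
so that $Q(t_*)\leq\sqrt r/2$. All the inequalities in \eqref{BOOT} are thus strict at
$t_*$, and by continuity $t_*=T$. In conclusion, $\Phi(u(T))=Rr^{-3}$ on the ball of
radius $r$, which proves the claim.
\end{proof}

\begin{remark}
Three questions are not settled here. The example concerns the potential energy, and
does not decide whether, under \eqref{DISS} alone, the first term of \eqref{STRONG}
decays uniformly on $\Sol(R)$; for $n\leq3$, only the $L^2$-norm of the velocity at
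individual times is in doubt. For $n\geq4$, we have no rate of attraction when both
\eqref{BDD} and \eqref{AR} fail. Finally, we do not know whether solutions with
unbounded data are unique for every locally Lipschitz $\varphi$. None of the theorems
above depends on such uniqueness.
\end{remark}

\end{document}
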